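\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Unsteady Granular Shear Flow: Exact Profiles, Friction Law and Stick-Slip Threshold from Continuum Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the hydrodynamic theory of the granular shear band due to Bocquet {\it et al.} from steady to time-dependent driving. In this theory the viscosity diverges at random close packing with an exponent $\beta$, for which experiments give values from $3/2$ to $7/4$. For $\beta=3/2$ we find an exact solution of the nonlinear equations for arbitrary histories of wall speed and pressure. Its normalized profile is independent of the history and attracts other profiles at an explicit rate. The shear force obeys an exact rate-and-state law whose state variable is the dilation. For $3/2\le\beta\le3$ we prove that the band is linearly stable to one-dimensional disturbances at imposed speed, and that when driven through a spring it loses stability at a speed proportional to the pressure. The coefficient is exact for $\beta=3/2$ and is bracketed to within 6\% for $\beta=7/4$. A profile common to stick-slip and steady motion and a linear stick-slip boundary have both been observed, but had not been derived from the theory.
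\end{abstract}

\maketitle

\section{Introduction}

A dense granular material sheared by a rough wall flows in a band a few grains thick. Experiments in which the wall moves unsteadily add three observations to this picture:
\begin{itemize}
\item The normalized velocity profile is the same in stick-slip motion as in steady sliding~\cite{Bocquet}.
\item The boundary between these two kinds of motion is close to a straight line in the plane of speed and pressure~\cite{Bocquet}.
\item After a step in speed the force jumps, and then relaxes over a characteristic slip while the layer changes thickness~\cite{Marone}.
\end{itemize}

Bocquet, Losert, Schalk, Lubensky and Gollub~\cite{Bocquet} explained the steady band with a locally Newtonian model whose viscosity diverges as $(1-\rho/\rho_c)^{-\beta}$ at random close packing. Their analysis does not reach the three observations above. They built the profile by joining a layer of constant temperature, of fitted thickness $y_w$, to a decaying tail. They inferred stick-slip from the slope of the steady force, and posed the response to a velocity step as an open problem.

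Here we treat the time-dependent problem. The case $\beta=3/2$, in which the velocity fluctuations vary as the square root of the local shear rate, turns out to be exactly solvable. This is the exponent obtained from two Couette experiments~\cite{Howell,Mueth03}, as noted in Refs.~\cite{Bocquet,Errami}. For it, the band keeps its shape under any driving, and the field equations reduce to a friction law with one state variable.

For other exponents, including the value $\beta=7/4$ measured for glass beads~\cite{Bocquet}, we show that the linear response has the same form up to corrections that we bound at all frequencies. This settles the linear stability of the band and gives a threshold speed $U_s\propto P/\sqrt{k}$, where $P$ is the pressure and $k$ the stiffness of the drive.

Section~\ref{back} reviews earlier work. Section~\ref{theory} contains the model and the derivations. Section~\ref{concl} summarizes the results and their limits. The work is analytical, and all measurements quoted are from the literature.

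\section{Background}
\label{back}

\subsection{Continuum models of steady shear bands}

The model of Ref.~\cite{Bocquet} was applied to chute flow in Ref.~\cite{Errami}, where steady states at imposed stress were computed numerically and tested for stability. Related models have been used to study fluid-solid coexistence and the instability of uniform shear~\cite{Khain}. Steady bands in closed form are known in granular solid hydrodynamics~\cite{Jiang}.

Nonlocal fluidity models now predict steady profiles in many geometries~\cite{Kamrin}. The fluidity has been related to the granular temperature in simulations~\cite{Kim} and in kinetic theory~\cite{Berzi}. Heat equations for dense flow were proposed in Refs.~\cite{Gaume}. Most recently, Alessio, Edwards and Lai~\cite{Alessio} calibrated a temperature equation term by term against simulations. Their closure is for steady flow, and they list unsteady dilation among the effects still to be included.

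\subsection{Descriptions of unsteady granular friction}

Transient friction is usually described by the empirical rate-and-state laws of Dieterich and Ruina~\cite{Dieterich}. The associated critical stiffness was analyzed by Rice and Ruina~\cite{Rice}. Particle simulations reproduce much of this behavior and connect it with the granular temperature~\cite{Ferdowsi}.

Continuum theories fall into two groups. The first treats the layer as uniform and follows its dilation, free volume or compactivity~\cite{Lacombe}. The recent critical-state theory of Agajanian {\it et al.}~\cite{Agajanian} obtains closed-form responses in this way, with the thickness of the sheared layer as an input. The second group resolves the band in space and produces stick-slip~\cite{Aranson}, but relies on numerical integration or on an assumed profile.

\subsection{Our approach}

We keep the spatial structure and derive the friction law from it. To our knowledge, no model that predicts the granular shear band has previously been reduced exactly to a rate-and-state law, or been shown to select one profile under arbitrary driving.

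Two tools come from other fields. For $\beta=3/2$ a rescaling removes the heating term and leaves a fast diffusion equation, equivalent to the rotationally symmetric Yamabe flow. Its convergence to a separable solution is known in integer dimension~\cite{Chow,Ye}, and our proof adapts Chow's idea of applying the maximum principle to a difference of curvatures. For general $\beta$ we meet a nonlocal eigenvalue problem of the type studied by Wei for reaction-diffusion spikes~\cite{Wei}, here with a nonuniform weight. The derivations below do not rely on the theorems of those papers.

\section{Theory}
\label{theory}

\subsection{Hydrodynamic equations and assumptions}

Grains of mass $m$ and diameter $d$ fill the half space $y>0$. The wall at $y=0$ moves parallel to itself at speed $U(t)$, without slip. It carries a normal stress $P(t)$ and recedes as the material dilates. Let $T$ be the granular temperature, $\rho$ the number density and $v=1-\rho/\rho_c$ the free volume. The pressure, viscosity, conductivity and collisional loss rate are
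\begin{equation}
P=\frac{\rho_0T}{v},\quad
\eta=\frac{\eta_1(mT)^{1/2}}{d^2v^{\beta}},\quad
\lambda=\frac{\lambda_0(T/m)^{1/2}}{d^2v^{b}},\quad
\Gamma=\frac{\epsilon_0\rho_cT(T/m)^{1/2}}{d\,v^{b}},
\label{closure}
\end{equation}
where $\rho_0$, $\eta_1$, $\lambda_0$ and $\epsilon_0$ are constants. The model of Ref.~\cite{Bocquet} has the Enskog value $b=1$. We allow $1/2<b\le1$ and take $\beta\ge3/2$.

We make four assumptions.
\begin{itemize}
\item The fields depend on $y$ and $t$ only.
\item The flow is slow enough that $v\ll1$ and Eqs.~(\ref{closure}) hold throughout the band.
\item The inertia of the mean flow is negligible, so that $P$ and the shear stress $\sigma=\mu P$ are uniform.
\item There is no viscous normal stress. This is what the stress tensor of Ref.~\cite{Bocquet} gives in planar flow. We relax it in Sec.~\ref{remarks}.
\end{itemize}

We let $y$ label material planes. To leading order in $v$ it is the distance from the wall, and $\partial_tv$ is the dilation rate. With $\dot\gamma$ the magnitude of the shear rate,
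\begin{equation}
\tfrac32\rho_c\,\partial_tT+P\,\partial_tv=\partial_y(\lambda\,\partial_yT)+\frac{\sigma^2}{\eta}-\Gamma,
\qquad \dot\gamma=\frac{\sigma}{\eta},\qquad U=\int_0^\infty\dot\gamma\,dy .
\label{energy}
\end{equation}

We introduce
\begin{equation}
r=\frac{2}{3-2b},\qquad p=r\left(\beta-\tfrac12\right),\qquad \theta=v^{1/r},
\end{equation}
so that $1<r\le2$ and $p\ge r$. For $b=1$ we have $r=2$, $p=2\beta-1$ and $\theta\propto T^{1/2}$. We also define
\begin{equation}
\omega=\frac{\epsilon_0\rho_c}{\rho_0d}\left(\frac{P}{m\rho_0}\right)^{1/2},\quad
\delta^2=\frac{r\lambda_0}{\epsilon_0\rho_cd},\quad
\mu_*^2=\frac{\epsilon_0\eta_1\rho_c}{\rho_0^2d^3},\quad
C=\frac{3\rho_c}{2\rho_0}.
\end{equation}
Only the rate $\omega$ depends on the pressure. With the equation of state of Ref.~\cite{Bocquet}, $C\simeq0.6$ for nearly elastic spheres.

Substituting $T=Pv/\rho_0$ gives $\lambda\partial_yT=P\omega\delta^2\partial_y\theta$, $\Gamma=P\omega\theta$ and $\eta=P\mu_*^2/(\omega\theta^p)$. Equations~(\ref{energy}) become
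\begin{gather}
(1+C)\,\partial_t\theta^r+C\frac{\dot P}{P}\theta^r
=\omega\left[\delta^2\partial_y^2\theta-\theta+\frac{\mu^2}{\mu_*^2}\theta^p\right],
\label{master}\\
\dot\gamma=\frac{\omega\mu}{\mu_*^2}\theta^p,\qquad
U=\frac{\omega\mu}{\mu_*^2}\int_0^\infty\theta^p\,dy .
\label{speed}
\end{gather}
Across the band the RMS velocity $\delta V\propto\theta^{r/2}$ varies as $\dot\gamma^{1/(2\beta-1)}$, which is how $\beta$ is measured. The boundary conditions are $\theta\to0$ at infinity and $\delta\,\partial_y\theta=\kappa\theta$ at the wall, with $|\kappa|<1$. A wall that exchanges no fluctuation energy has $\kappa=0$.

\subsection{Steady RMS and mean velocity profiles}

In a steady state we put $\theta=Aw(Y)$, with $Y=y/\delta$ and $A^{p-1}=\mu_*^2/\mu^2$. Then
\begin{equation}
w''-w+w^p=0 .
\label{weq}
\end{equation}
A solution that vanishes at infinity obeys $w'^2=w^2-2w^{p+1}/(p+1)$, a first integral already used in Ref.~\cite{Bocquet}. Integrating once more gives the familiar solitary wave
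\begin{equation}
w=\left(\frac{p+1}{2}\right)^{1/(p-1)}\sech^{\nu}\frac{Y-Y_0}{\nu},\qquad
\nu=\frac{2}{p-1},\qquad \tanh\frac{Y_0}{\nu}=\kappa .
\label{w}
\end{equation}
With $I_q=\int_0^\infty w^q\,dY$ and $U_*=\omega\delta I_p/\mu_*$, Eq.~(\ref{speed}) yields
\begin{equation}
U=U_*A^{(p+1)/2},\qquad \mu=\mu_*\left(\frac{U}{U_*}\right)^{-n},\qquad n=\frac{p-1}{p+1}.
\label{steady}
\end{equation}
For $b=1$ this is the weakening law of Ref.~\cite{Bocquet}, with $n=(\beta-1)/\beta$.

Equation~(\ref{w}) covers both the plateau and the tail. The tail extrapolates to the wall value at $y_w=\nu\delta\ln[2/(1-\kappa)]$. For $b=1$, $\beta=7/4$ and $\delta=4.7d$ this is $4.3d$ when $\kappa=0$. The fitted value $2.8d$ of Ref.~\cite{Bocquet} corresponds to $\kappa\simeq-0.28$, a wall that supplies some agitation.

From now on we set $\kappa=0$, as in Ref.~\cite{Errami}. The mean velocity $V(y)=\int_y^\infty\dot\gamma\,dy'$ is then an incomplete beta function,
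\begin{equation}
\frac{V(y)}{U}=\frac{B\left(\sech^2(y/\nu\delta);\,p\nu/2,\,1/2\right)}{B(p\nu/2,\,1/2)} .
\label{V}
\end{equation}
For $b=1$ and $\beta=3/2$ it reduces to $V/U=1-\frac32\tanh(y/2\delta)+\frac12\tanh^3(y/2\delta)$.

\subsection{Profiles under arbitrary driving}
\label{profiles}

\subsubsection{An exact solution}

Let $\beta=3/2$, so that $r=p$, and try $\theta=A(t)w(Y)$. By Eq.~(\ref{weq}), conduction and loss combine into $-Aw^p$. Every term of Eq.~(\ref{master}) is then proportional to $w^p$, and the equation holds exactly if
\begin{equation}
(1+C)\frac{dA^p}{dt}+C\frac{\dot P}{P}A^p=\omega\left[\frac{\mu^2}{\mu_*^2}A^p-A\right].
\label{Aeq}
\end{equation}
Thus {\it the steady profile (\ref{V}) holds at every instant, whatever $U(t)$ and $P(t)$ may be}. It also holds for the time-averaged velocity divided by the time-averaged wall speed, which is the quantity measured in intermittent motion.

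No other exponent has this property. If $r\neq p$, the functions $w^r$ and $w^p$ are linearly independent, and at constant pressure the same substitution forces $dA/dt=0$.

\subsubsection{Attraction of other profiles}

We now show that the flow selects this shape. Keeping $\beta=3/2$, define
\begin{equation}
z=\theta^{-1/\nu},\qquad X=\frac{y}{\nu\delta},\qquad D=\frac{z_{XX}}{z}-1 ,
\end{equation}
where subscripts denote derivatives. The field $D$ measures the shape and ignores the amplitude. For $\theta\propto\sech^\nu(y/\nu\delta')$ it equals $\delta^2/\delta'^2-1$.

We consider smooth positive solutions whose far tail has the decay length $\delta$, in the sense that $D\to0$ as $y\to\infty$, uniformly on bounded time intervals. We assume $D>-1$ at $t=0$. This holds, for example, whenever $\partial_y^2\ln\theta<0$, and does not require the profile to be near the steady one. Define $\delta_1(0)\le\delta\le\delta_2(0)$ by $\delta^2/\delta_1^2=1+\sup D$ and $\delta^2/\delta_2^2=1+\inf D$ at $t=0$. We shall prove that {\it for every driving history}
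\begin{equation}
\sech^\nu\frac{y}{\nu\delta_1(t)}\le\frac{\theta(y,t)}{\theta(0,t)}\le\sech^\nu\frac{y}{\nu\delta_2(t)},
\label{sandwich}
\end{equation}
where
\begin{equation}
\delta_i^2(t)-\delta^2=\left[\delta_i^2(0)-\delta^2\right]e^{-N(t)},\qquad
N(t)=\frac{p-1}{p(1+C)}\int_0^t\omega\,\theta(0,t')^{1-p}\,dt' .
\label{rate}
\end{equation}
The integrand is $\Gamma/\rho_0T$ at the wall, so $N$ counts the cooling times that have elapsed there.

\paragraph{Equation for the shape.}
We have $\theta^{1-p}=z^2$ and
\begin{equation*}
\frac{\delta^2\partial_y^2\theta}{\theta}=\frac{(1+\nu)z_X^2-zz_{XX}}{\nu z^2}.
\end{equation*}
Divide Eq.~(\ref{master}) by $\theta^p$ and introduce the time $\bar t$ with $d\bar t=\omega\,dt/[\nu^2p(1+C)]$. This gives
\begin{equation}
z_{\bar t}=z\,[G-F(\bar t\,)],\qquad G=z^2D+(1+\nu)(z^2-z_X^2).
\end{equation}
The function $F$ contains $\mu$ and $\dot P$ but is independent of $X$. It therefore cancels from the derivative of $z_{XX}/z$:
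\begin{equation}
D_{\bar t}=G_{XX}+2\frac{z_X}{z}G_X .
\end{equation}
Using $z_{XX}=z(1+D)$ we find $G_X=z^2D_X-2\nu zz_XD$, and hence
\begin{equation}
D_{\bar t}=z^2D_{XX}+(4-2\nu)zz_XD_X-2\nu\left[z^2(1+D)+3z_X^2\right]D .
\label{Deq}
\end{equation}
At the wall $z_X=0$ at all times. This implies $G_X=0$, and so $D_X=0$ there.

\paragraph{Maximum principle.}
Let $D_+=\sup_XD\ge0$ and $D_-=\inf_XD\le0$. As long as $D_->-1$, the function $z$ is convex and takes its least value $z_0$ at the wall.

If $D_+>0$, it is attained at a finite $X$, where $D_X=0$ and $D_{XX}\le0$. This includes the case $X=0$. The same holds for $D_-<0$, with $D_{XX}\ge0$. Equation~(\ref{Deq}) then gives, for the one-sided time derivatives,
\begin{equation}
\frac{dD_+}{d\bar t}\le-2\nu z_0^2D_+(1+D_+),\qquad
\frac{dD_-}{d\bar t}\ge-2\nu z_0^2D_-(1+D_-).
\end{equation}
Thus $D_-$ never decreases, and the condition $D_->-1$ persists.

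Both quantities $|D_\pm|/(1+D_\pm)$ decay at least as fast as $\exp(-2\nu\int z_0^2d\bar t\,)=e^{-N}$. With the lengths of Eq.~(\ref{rate}), this says that
\begin{equation}
\delta^2/\delta_2^2\le z_{XX}/z\le\delta^2/\delta_1^2 .
\end{equation}
For any constant $a$,
\begin{equation*}
(z_X\cosh aX-az\sinh aX)_X=(z_{XX}-a^2z)\cosh aX,
\end{equation*}
and the bracket on the left vanishes at the wall. So $z/\cosh aX$ is nondecreasing for $a=\delta/\delta_2$ and nonincreasing for $a=\delta/\delta_1$. This proves Eq.~(\ref{sandwich}).

\subsection{Time-dependent shear forces}

\subsubsection{Exact friction law for $\beta=3/2$}

The dilation of the layer is $h=\int_0^\infty v\,dy$. For the exact solution $h=h_*A^p$, with $h_*=\delta I_p$, which equals $3\delta$ when $b=1$. Equations~(\ref{speed}) and (\ref{Aeq}) read
\begin{equation}
\mu=\frac{\mu_*^2U}{\omega h},\qquad
(1+C)\,\dot h=\mu U-\omega h_*\left(\frac{h}{h_*}\right)^{1/p}-Ch\frac{\dot P}{P}.
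\label{law}
\end{equation}
This is {\it a rate-and-state friction law whose state variable is the dilation}. It is not restricted to small changes of speed or pressure.

The other solutions of Sec.~\ref{profiles} approach this law. Integrate Eq.~(\ref{master}) over $y$, and note that $I_1=I_p$ by Eq.~(\ref{weq}). One recovers Eqs.~(\ref{law}) with the loss term multiplied by $\Phi=\int\theta\,dy/[h_*(h/h_*)^{1/p}]$. By Eq.~(\ref{sandwich}),
\begin{equation}
\frac{\delta_1}{\delta}\left(\frac{\delta}{\delta_2}\right)^{1/p}\le\Phi\le\frac{\delta_2}{\delta}\left(\frac{\delta}{\delta_1}\right)^{1/p}.
\end{equation}

Suppose that $P$ is constant and $U$ is bounded. Then $\dot h<0$ for large $h$, so $h$ is bounded, and by Eq.~(\ref{sandwich}) so is $\theta(0,t)$. Hence $N$ grows at least linearly, and $\Phi\to1$ exponentially. If $U>0$ is also constant, the limiting equation has $\dot h>0$ below its single fixed point and $\dot h<0$ above it. The steady band therefore attracts all these solutions.

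Now let the speed jump from $U_i$ to $U_f$ at constant pressure. Let $h_f$ and $\mu_f$ be the final steady values, $H=h/h_f$, and $x=U_ft$ the slip. Then $\mu=\mu_f/H$, with
\begin{equation}
\frac{dH}{dx}=\frac{p}{p+1}\,\frac{H^{-1}-H^{1/p}}{L_c},\qquad
H(0)=\left(\frac{U_i}{U_f}\right)^{1+n},\qquad
L_c=\frac{p(1+C)}{p+1}\,\frac{h_f}{\mu_f}.
\label{step}
\end{equation}
The force first jumps by the factor $U_f/U_i$. It then relaxes monotonically to $(U_f/U_i)^{-n}$ times its original value, the last stage being proportional to $e^{-x/L_c}$. For $b=1$, where $p=2$, the whole transient is given by $x/L_c=\Psi(H^{1/2})-\Psi(H(0)^{1/2})$, with
\begin{equation}
\Psi(q)=\frac12\ln\frac{1+q+q^2}{(1-q)^2}+\sqrt3\arctan\frac{2q+1}{\sqrt3}-3q .
\end{equation}
This follows from $\Psi'=3q^3/(1-q^3)$.

\subsubsection{Stability for general $\beta$: qualitative}

Let the wall be pulled at constant speed through a spring of stiffness $k$ per unit area. We neglect the mass of the wall and hold $P$ fixed. A scaling argument shows what to expect when $b=1$.

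The band adjusts in a cooling time $\tau\sim\rho_0T/\Gamma$. Sliding should be unstable if the spring unloads less than the band weakens over the slip $U\tau$, that is, if $k\lesssim\sigma/U\tau$. Now $\Gamma\propto PT^{1/2}$, so $\tau\propto T^{1/2}/P$, while the energy balance gives $\sigma U\sim\Gamma\delta\propto PT^{1/2}$. Hence $\sigma/U\tau\propto P^2/U^2$, and the viscosity has dropped out.

This argument assumes that the band has one relevant time scale and no instability of its own. The calculation that follows does not use these assumptions.

\subsubsection{Stability for general $\beta$: quantitative}

\paragraph{Linear response.}
Write $\theta=Aw(1+\psi)$, and let $\xi$ and $\zeta$ be the relative changes of $\mu$ and $U$. We take all three proportional to $e^{st/\tau}$, with
\begin{equation}
\tau=\frac{(1+C)\,r\,I_{r+1}A^{r-1}}{\omega I_{p+1}} .
\label{tau}
\end{equation}
Linearizing Eq.~(\ref{master}), multiplying by $w$ and using Eq.~(\ref{weq}), we get
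\begin{equation}
s\,\frac{I_{p+1}}{I_{r+1}}w^{r+1}\psi=(w^2\psi')'+w^{p+1}\left[(p-1)\psi+2\xi\right],\qquad \psi'(0)=0 .
\label{lin}
\end{equation}

Define a scalar product, a quadratic form and two functions by
\begin{gather}
(\phi,\psi)=\frac{1}{I_{r+1}}\int w^{r+1}\phi^*\psi\,dY,\qquad
Q(\phi,\psi)=\frac{1}{I_{p+1}}\int\left[w^2\phi'^*\psi'-(p-1)w^{p+1}\phi^*\psi\right]dY,\nonumber\\
f=\frac{I_{r+1}}{I_{p+1}}w^{p-r},\qquad g=\frac{I_{r+1}}{I_p}w^{p-r-1}.
\end{gather}
They satisfy $(1,1)=(f,1)=(g,1)=1$ and $Q(1,\psi)=-(p-1)(f,\psi)$. Equations~(\ref{lin}) and (\ref{speed}) become
\begin{equation}
s(\phi,\psi)=-Q(\phi,\psi)+2\xi(\phi,f)\quad\text{for all }\phi,\qquad \zeta=\xi+p\,(g,\psi).
\label{weak}
\end{equation}

The form $Q$ is positive on functions orthogonal to $f$. To see this, put $u=w\psi$, so that
\begin{equation*}
I_{p+1}Q(\psi,\psi)=\int\left(|u'|^2+|u|^2-pw^{p-1}|u|^2\right)dY.
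\end{equation*}
On the whole line, the problem $-u''+u=\Lambda w^{p-1}u$ has the nodeless solution $w$ with $\Lambda=1$, and the one-node solution $w'$ with $\Lambda=p$. By Sturm's theorem the next eigenvalue satisfies $\Lambda_2>p$. The condition $(f,\psi)=0$ says that $u$, extended evenly, is orthogonal to $w$ with weight $w^{p-1}$. Therefore
\begin{equation*}
I_{p+1}Q(\psi,\psi)\ge(1-p/\Lambda_2)\int\left(|u'|^2+|u|^2\right)dY.
\end{equation*}

Let $\Pi$ project orthogonally to $f$. On the range of $\Pi$, the form $Q$ defines a self-adjoint operator $M$. Since $w^{r-1}$ is bounded and vanishes at infinity, $M$ is strictly positive and its spectrum is discrete. The coupling to the wall has finite rank, so stability is decided by the normal modes.

Split $\psi=B+\psi_\perp$, with the constant $B=(f,\psi)$. Taking $\phi\perp f$ in Eq.~(\ref{weak}) gives $\psi_\perp=-B\,s(s+M)^{-1}\Pi1$. Taking $\phi=1$, and then evaluating $\zeta$, gives
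\begin{align}
2\xi&=B\left[s(1-E_1)-(p-1)\right],\nonumber\\
2\zeta&=B\left[s(1-E_1)+p+1-2pE_2\right],
\label{response}
\end{align}
where
\begin{equation}
E_1=\left(\Pi1,\frac{s}{s+M}\Pi1\right),\qquad E_2=\left(\Pi g,\frac{s}{s+M}\Pi1\right).
\end{equation}

For ${\rm Re}\,s\ge0$ the operator $s/(s+M)$ has norm at most one. Hence $|E_1|\le e_1=\|\Pi1\|^2$ and $|E_2|\le e_2=\|\Pi1\|\,\|\Pi g\|$, where
\begin{equation}
e_1=1-\frac{I_{p+1}^2}{I_{r+1}I_{2p-r+1}},\qquad
e_2^2=e_1\frac{I_{r+1}}{I_p^2}\left(I_{2p-r-1}-\frac{I_{2p-r}^2}{I_{2p-r+1}}\right).
\label{errors}
\end{equation}
Both vanish for $\beta=3/2$, and Eqs.~(\ref{response}) are then the linearized form of the law (\ref{law}). In general they bound, at all frequencies, the departure from a law with one state variable.

From Eq.~(\ref{w}),
\begin{equation}
I_q=w(0)^q\,\frac{\nu\sqrt\pi}{2}\,J_q,\qquad J_q=\frac{\Gamma_E(q\nu/2)}{\Gamma_E(q\nu/2+1/2)},
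\label{Iq}
\end{equation}
where $\Gamma_E$ is Euler's gamma function. Only the factors $J_q$ survive in Eqs.~(\ref{errors}).

For glass beads, $r=2$ and $p=5/2$. Then $J_2=0.949316$, $J_{5/2}=0.834069$, $J_3=0.752253$, $J_{7/2}=\frac8{11}J_2$ and $J_4=\frac{10}{13}J_{5/2}$. These give
\begin{equation}
e_1<0.0125,\qquad e_2<0.0302 .
\label{numbers}
\end{equation}
The change of shape obeys $\|\psi_\perp\|\le e_1^{1/2}|B|<0.12|B|$. For small disturbances, the profile at $\beta=7/4$ is therefore still nearly rigid.

\paragraph{Imposed speed.}
A mode with ${\rm Re}\,s\ge0$ must have $B\ne0$, since otherwise $\psi$ and $\xi$ vanish. We have
\begin{equation}
s(1-E_1)=s(1-e_1)+\left(\Pi1,\frac{sM}{s+M}\Pi1\right),
\end{equation}
and both terms have nonnegative real part in this half plane. Thus ${\rm Re}(2\zeta/B)\ge p+1-2pe_2$. No such mode can have $\zeta=0$ if
\begin{equation}
2pe_2<p+1 .
\label{criterion}
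\end{equation}

We verify this condition over a range of exponents. The trigamma function $\psi_1$ is decreasing, so $\psi_1(a)-\psi_1(a+\frac12)\le\psi_1(a)-\psi_1(a+1)=a^{-2}$. By Eq.~(\ref{Iq}), $d^2\ln I_q/dq^2\le q^{-2}$, so $\ln(qI_q)$ is concave. Consequently $I_{q-j}I_{q+j}/I_q^2\le q^2/(q^2-j^2)$. Applying this at $q=p+1$ and at $q=p$ gives
\begin{equation}
e_1\le\frac{(p-r)^2}{(p+1)^2},\qquad \|\Pi g\|^2\le\|g\|^2\le\frac{p^2}{(r+1)(2p-r-1)} .
\end{equation}
For $r=2$ it follows that
\begin{equation}
\frac{2pe_2}{p+1}\le2\left(\frac{p}{p+1}\right)^2\frac{p-2}{\sqrt{3(2p-3)}} .
\end{equation}
The right side increases with $p\ge2$ and is less than $0.91$ at $p=5$. Hence {\it for $b=1$ and $3/2\le\beta\le3$ the band is linearly stable at imposed speed}, although it is velocity weakening. This range contains the measured exponents and the mode-coupling value $2.58$ quoted in Ref.~\cite{Bocquet}.

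\paragraph{Driving through a spring.}
The spring imposes $s\xi+K\zeta=0$, where $K=kU\tau/\sigma$. By Eqs.~(\ref{response}), the modes with ${\rm Re}\,s\ge0$ are the zeros of
\begin{equation}
\Delta=\Delta_0-s(s+K)E_1-2pKE_2,\qquad \Delta_0=s^2+(K-p+1)s+(p+1)K .
\label{Delta}
\end{equation}

A soft spring is unstable. For small $K$, $\Delta$ is negative at $s=(p-1)/2$ and positive at large real $s$, so it has a positive zero.

A stiff spring is stable whenever Eq.~(\ref{criterion}) holds. The condition $\Delta=0$ can be written $K+s=2ps(1-E_2)/(2\zeta/B)$. For ${\rm Re}\,s\ge0$ the denominator is bounded away from zero, and its modulus is at least $(1-e_1)|s|-(p+1+2pe_2)$. The right side is therefore bounded independently of $K$, whereas $|K+s|\ge K$.

For $\beta=3/2$ we have $\Delta=\Delta_0$. An oscillation of angular frequency $(p^2-1)^{1/2}/\tau$ sets in exactly at $K=p-1$, that is, at
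\begin{equation}
k_c=\frac{n\sigma}{L_c}=\frac{p-1}{p(1+C)}\,\frac{\mu^2P}{h}.
\label{kc}
\end{equation}
The first expression is the Rice-Ruina criterion~\cite{Rice}, with its parameters now derived. The second contains none of the transport prefactors $\eta_1$, $\lambda_0$, $\epsilon_0$.

For $\beta=7/4$ and $b=1$ we apply Rouch\'e's theorem in the right half plane. On a large semicircle $|\Delta-\Delta_0|<|\Delta_0|$, because $e_1<1$. On the imaginary axis put $\Omega=|s|^2$. Equation~(\ref{numbers}) and the inequality $(a_1+a_2)^2\le4a_1^2+\frac43a_2^2$ give
\begin{align}
|\Delta-\Delta_0|^2&\le0.000625\,\Omega(\Omega+K^2)+0.0305K^2,\nonumber\\
|\Delta_0|^2&=(\tfrac72K-\Omega)^2+\Omega(K-\tfrac32)^2 .
\end{align}
The difference $|\Delta_0|^2-|\Delta-\Delta_0|^2$ is positive at $\Omega=0$. Since $0.999375\,\Omega^2+12.2195K^2\ge6.989K\Omega$, it is in general at least
\begin{equation}
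\Omega\left[(K-\tfrac32)^2-0.011K-0.000625K^2\right].
\end{equation}
The bracket is positive for $K\le1.35$ and for $K\ge1.65$. In these ranges $\Delta$ and $\Delta_0$ have equally many zeros in the half plane. Sliding is therefore {\it unstable for $K\le1.35$ and stable for $K\ge1.65$}.

\paragraph{The stick-slip boundary.}
For $b=1$, Eqs.~(\ref{steady}) and (\ref{tau}) give
\begin{equation}
K=\frac{2(1+C)I_3}{I_pI_{p+1}}\,\frac{kU^2}{\delta\,\omega^2P}.
\end{equation}
Stability depends on $k$, $U$ and $P$ only through $K$, and $\omega^2\propto P$. For every $3/2\le\beta\le3$, slow sliding is thus unstable and faster sliding is stable. Any change of stability occurs on a line
\begin{equation}
U_s=c_\beta\,\omega\left[\frac{\delta\,P}{(1+C)k}\right]^{1/2}\propto\frac{P}{\sqrt k},
\label{Us}
\end{equation}
where $c_\beta^2$ is the critical value of $KI_pI_{p+1}/2I_3$. The ratio $I_pI_{p+1}/I_3$ equals $3$ for $\beta=3/2$ and $2.770$ for $\beta=7/4$. Therefore
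\begin{equation}
c_{3/2}=\sqrt{3/2},\qquad 1.36<c_{7/4}<1.52 .
\end{equation}

In the experiments of Ref.~\cite{Bocquet}, an upward air flow lowered the pressure about linearly. The air flow needed to suppress stick-slip fell about linearly with speed (their Figs.~8 and 9). Together these facts describe a straight boundary in the $(U,P)$ plane, which is the form of Eq.~(\ref{Us}). The crossover speed proposed there varies as $P^{1/2}$ and does not involve the spring. We have not compared the slope or the intercept with the data.

\subsubsection{Remarks on the assumptions}
\label{remarks}

\begin{itemize}
\item {\it Viscous normal stress.} Suppose that the normal stress is $P=\rho_0T/v-\chi\eta\,\partial_tv$, with $\chi>0$ a constant. For $\beta=3/2$ the exact solution survives. If $T$ and $v$ are both proportional to $w^p$, then $R=\rho_0T/vP$ is uniform, and so is $\eta\,\partial_tv=\sigma\dot h/U$. Every term of Eq.~(\ref{energy}) is again proportional to $w^p$. At constant $P$,
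\begin{equation}
\mu=\frac{\mu_*^2R^{1/2}U}{\omega h},\quad
R=1+\frac{\chi\mu\dot h}{U},\quad
\frac{d}{dt}\left[(1+CR)h\right]=\mu U-R^{3/2}\omega h_*\left(\frac{h}{h_*}\right)^{1/p}.
\end{equation}
This is a friction law with two state variables. Since $h$ relaxes at a rate of order $\mu U/h$, the threshold acquires relative corrections of order $\chi\mu^2$. We have proved attraction only for $\chi=0$.

\item {\it Strength of the weakening.} For $b=1$ and $\beta=7/4$, $n=3/7$. The steady force would then fall fourfold over the 25-fold range of speeds in which Ref.~\cite{Bocquet} found it nearly constant. Our analysis inherits this defect of the Enskog closure. For $\beta=3/2$ we have $n=(2b-1)/(5-2b)$, so the weakening becomes arbitrarily small as $b\to1/2$. In that limit Eq.~(\ref{master}) is a linear heat equation of the type used in Refs.~\cite{Gaume}. Equations~(\ref{sandwich}), (\ref{law}) and (\ref{kc}) hold for all $1/2<b\le1$, but the band then widens and the boundary becomes $U_s\propto P^{1/2}(P/k)^{1/(1+3n)}$.

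\item {\it Sticking.} If the wall stops, Eq.~(\ref{law}) makes $h^{1-1/p}$ decrease linearly, and the layer freezes in a finite time. The model has no rule for restarting a frozen layer. Our results cover the onset of instability and any imposed intermittent motion with $U>0$, but not a complete self-sustained stick-slip cycle.
\end{itemize}

\section{Conclusions}
\label{concl}

We have carried the hydrodynamic theory of the granular shear band from steady to time-dependent flow. For $\beta=3/2$ we found that (i) one normalized profile solves the equations for every history of speed and pressure; (ii) this profile attracts a wide class of others at the rate (\ref{rate}); and (iii) the force obeys the exact law (\ref{law}), which gives the response to a finite velocity step.

For the Enskog closure and $3/2\le\beta\le3$ we found that (iv) the band is linearly stable at imposed speed, and (v) with a spring it becomes unstable at a speed proportional to $P/\sqrt k$.

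Results (i) and (v) correspond to two observations of Ref.~\cite{Bocquet} that the steady theory left unexplained. Equations~(\ref{step}) and (\ref{kc}) offer a further test. They relate the relaxation slip and the critical stiffness to the friction coefficient and the dilation, which can be measured separately.

Several limits remain. The nonlinear results require $\beta=3/2$; for $\beta=7/4$ we control only small disturbances. The immediate response of the force is linear in the speed, whereas very slow fault-gouge experiments find it logarithmic, so the law should be tested in agitated, collisional layers. Wall inertia, curvature of the cell and disturbances that vary along the wall are not included. The main missing ingredient is a description of the enduring contacts that carry the load while the layer sticks.

\end{document}
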